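\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm,height=23cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\re}{Re}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathfrak{X}}

\title{Order functions of ordinary Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem, going back to H.~Bohr, of which convex functions are Lindel\"of order functions $\mu$ of ordinary Dirichlet series $\sum a_nn^{-s}$. We show that within distance $1/2$ of the first zero of $\mu$ convexity is the only restriction, and that this distance is optimal. We also show that the constant $1/2$ in Kahane's relation $\mu(\sigma+\mu(\sigma)+1/2)=0$ cannot be lowered, even for series defining entire functions of order at most one, and we disprove two conjectures of Furmaniak on such series. Under the exponent pair conjecture, Kahane's relation characterizes order functions completely. The series are obtained as generic elements of Fr\'echet spaces generated by convex functions.
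\end{abstract}

\section{Introduction}

Let $D=\sum a_nn^{-s}$ be a somewhere convergent Dirichlet series whose sum $f$ extends holomorphically, and with polynomial growth in the vertical direction, to a half plane $[\re>\Omega]$. This growth is recorded by Lindel\"of's order function
\[
\mu_D(\sigma)=\inf\big\{\beta\ge0\colon f(\sigma+it)=O(|t|^\beta)\text{ as }|t|\to\infty\big\},\qquad\sigma>\Omega.
\]
The function $\mu=\mu_D$ is convex and vanishes for large $\sigma$. Unless it vanishes identically, it has a smallest zero $\omega$. Which convex functions arise in this way?

In his last paper \cite{Bohr52}, Bohr proved that the slope condition
\begin{equation}\label{BS}\tag{B}
\mu'(\omega-0)\le-1
\end{equation}
is sufficient, and asked whether it is necessary. Since $\mu(0)=1/2$ for the alternating zeta series, its necessity would have given the Lindel\"of hypothesis.

Kahane \cite{Kahane} showed that \eqref{BS} is not necessary, but that every order function satisfies the weaker condition
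\begin{equation}\label{KC}\tag{K}
\mu\big(\sigma+\mu(\sigma)+\tfrac12\big)=0,\quad\text{that is,}\quad\mu(\sigma)\ge\omega-\tfrac12-\sigma\qquad(\sigma>\Omega).
\end{equation}
We quote his results from the recent account in \cite{Furmaniak}. His examples are defined on a half plane and satisfy $\mu(0)=\beta$ and $\omega\ge\beta+\beta/(4\beta+1)$. For small $\beta$ this gives $\mu'(\omega-0)>-1/2-\varepsilon$, while the excess $\beta/(4\beta+1)$ always stays below $1/4$. He proved that \eqref{KC} is sharp in a wider class of general Dirichlet series, and left its sharpness for ordinary series open. Furmaniak \cite{Furmaniak} revived Bohr's question for series defining entire functions of order at most one. He conjectured that for these $\mu$ is piecewise linear with integer slopes, and that $\mu(\sigma+\mu(\sigma))=0$ wherever $\mu(\sigma)\ge1$ \cite[Conjectures~1.3 and~5.3]{Furmaniak}.

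Our main purpose is to settle these questions. First we solve the realization problem on $(\omega-1/2,\infty)$. \emph{Every} non-negative convex function on this half line with zero set $[\omega,\infty)$ is an order function. If its slopes are bounded, the series can be chosen entire of order at most one. Both statements fail on every longer half line (Corollary~\ref{strip}). In particular, $\mu'(\omega-0)$ takes all values in $(-\infty,0]$, including $0$, for entire series. Next, for each integer $m\ge2$ we find an entire Dirichlet series of order at most one with order function
\begin{equation}\label{mum}
\mu_m(\sigma)=\max\Big\{0,\ \frac{1-\sigma}{m},\ \frac12+\frac1{2m}-\sigma\Big\},\qquad\sigma\in\R
\end{equation}
(Theorem~\ref{sharp}). So the constant $1/2$ in \eqref{KC} is best possible for ordinary Dirichlet series, and both conjectures are false.

To the left of $\omega-1/2$ our unconditional results are not a full characterization. We give three sufficient conditions there (Theorems~\ref{slopes} and~\ref{char}), one of which is \eqref{KC} with $1/6$ in place of $1/2$. Bohr's condition corresponds to the constant $0$. We prove the sufficiency of \eqref{KC} itself only under the exponent pair conjecture.

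The strategy is taken from the work of Defant, Fern\'andez-Vidal, Schoolmann and Sevilla-Peris \cite{DFSS}, which builds on Bonet's article \cite{Bonet}. They collect the Dirichlet series that obey a bound on each smaller half plane into one locally convex space. The uniform boundedness principle then converts a property of all its elements into an inequality for Dirichlet polynomials \cite[Theorem~5.2]{DFSS}, and convolution carries estimates from one vertical line to another \cite[Lemma~3.3]{DFSS}. We replace boundedness by the growth prescribed by $\mu$. If the generic element of the resulting space grew more slowly than allowed, a certain polynomial inequality would hold, and it remains to violate it. For this we translate a block of the zeta series vertically by a random height. A high moment with respect to that height replaces the pointwise bounds for zeta sums, which are not available.

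Several other ingredients have earlier sources. Finite differences were used by Bohr \cite{Bohr49} to produce entire Dirichlet series. Blocks that are large at one exceptional height appear in \cite{Kahane}, and Brevig and Kouroupis \cite{BK}, inspired by Bohr, use translated zeta blocks for slopes below $-1$. Category arguments for Dirichlet series were developed by Queff\'elec and Kahane \cite{Queffelec,KQ}.

\section{Preliminaries}

\subsection{Dirichlet series}

We write $s=\sigma+it$ and $\br t=1+|t|$, so that $\br{t-u}\le\br t\br u$. The abscissa of absolute convergence of $D$ is denoted by $\sigma_a(D)$.

Let $-\infty\le\Omega<\infty$. A somewhere convergent Dirichlet series has \emph{polynomial growth} on $[\re>\Omega]$ if its sum has a holomorphic extension $f$ to this half plane which, on each $[\re\ge\sigma]$ with $\sigma>\Omega$, is bounded by a multiple of a power of $\br t$. Then $\mu_D$ is convex, hence continuous, by the Phragm\'en--Lindel\"of principle (see \cite{HR}). An entire function has \emph{order at most one} if $|f(s)|\ll_\varepsilon\exp(|s|^{1+\varepsilon})$ for all $\varepsilon>0$.

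A \emph{profile} on $(\Omega,\infty)$ is a convex function $\mu\colon(\Omega,\infty)\to[0,\infty)$ that vanishes for large $\sigma$, but not identically. Its smallest zero is always called $\omega$. Every supporting line of $\mu$ at a point of $(\Omega,\omega)$ has the form
\begin{equation}\label{line}
x(\sigma)=\theta(b-\sigma)\qquad\text{with }\theta>0\text{ and }b\le\omega,
\end{equation}
because it is positive at that point and $x(\omega)\le\mu(\omega)=0$.

We need three facts from analytic number theory. The first is the mean value theorem \cite{MV}: for each bounded interval $J$,
\begin{equation}\label{MV}
\int_J\Big|\sum_{n\le X}b_nn^{it}\Big|^2dt=\big(|J|+O(X)\big)\sum_{n\le X}|b_n|^2,
\end{equation}
with an absolute implied constant. The second is that an integer $\nu\ge1$ has $O_{m,\varepsilon}(\nu^\varepsilon)$ representations as a product of $m$ positive integers.

The third is a special case of the defining property of an exponent pair $(\kappa,\ell)$, see \cite[Chapter~3]{GK}. There are $p_0\in\N$ and $\eta_0>0$ such that
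\begin{equation}\label{EP}
\Big|\sum_{N<n\le2N}e^{2\pi ig(n)}\Big|\ll(y/N)^\kappa N^\ell
\end{equation}
whenever $y\ge N\ge1$ and the smooth real function $g$ satisfies
\[
\Big|\frac{d^p}{dx^p}\big(g(x)-y\log x\big)\Big|\le\eta_0\Big|\frac{d^p}{dx^p}\,y\log x\Big|\qquad(N\le x\le2N,\ 1\le p\le p_0).
\]
By van der Corput's second derivative test, $(1/2,1/2)$ is an exponent pair. The \emph{exponent pair conjecture} asserts that so is $(\varepsilon,1/2+\varepsilon)$ for every small $\varepsilon>0$.

The next lemma plays the role of the Poisson and Fej\'er convolutions in \cite{DFSS}. The use of a smooth kernel is a form of Saksman's vertical convolution formula (see \cite[Theorem~2.4]{Bayart}).

\begin{lemma}\label{conv}
Let $A>1$, $B\ge0$, and let $I\subset\R$ be compact. There is $C>0$ such that every finite sum $G(s)=\sum_jc_je^{-\lambda_js}$ with $0\le\lambda_j\le\log A$ satisfies
\[
|G(\sigma+it)|\le C\int_\R|G(\sigma'+i(t-u))|\br u^{-B}\,du\qquad(\sigma,\sigma'\in I,\ t\in\R).
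\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[0,\log A]$, and put
\[
K_y(u)=\frac1{2\pi}\int_\R\chi(\lambda)e^{-y\lambda}e^{-iu\lambda}\,d\lambda.
\]
Integration by parts gives $|K_y(u)|\le C\br u^{-B}$ uniformly for $y\in I-I$. By Fourier inversion, $\int K_y(u)e^{i\lambda_ju}\,du=e^{-y\lambda_j}$. Hence $G(\sigma+it)=\int G(\sigma'+i(t-u))K_{\sigma-\sigma'}(u)\,du$.
\end{proof}

The same kernel yields Kahane's necessary condition. We include the short argument.

\begin{proposition}[Kahane]\label{nec}
If $D$ has polynomial growth on $[\re>\Omega]$, then $\sigma_a(D)\le\sigma+\mu_D(\sigma)+1/2$ for all $\sigma>\Omega$. In particular, every profile which is an order function satisfies \eqref{KC}.
\end{proposition}

\begin{proof}
Take $\chi$ and $K_0$ as above, with $A=2$. For $N\ge1$ the identity
\[
\sum_na_n\chi\big(\log(n/N)\big)n^{-s}=\int_\R f(s-iu)N^{-iu}K_0(u)\,du
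\]
holds for large $\re s$, and so on $[\re>\Omega]$ by analytic continuation. Fix $\sigma>\Omega$ and $\beta>\mu_D(\sigma)$. On $[\re=\sigma]$ the right side is $O(\br t^\beta)$, uniformly in $N$. Applying \eqref{MV} on $[0,CN]$ with $C$ large, we get $\sum_{N\le n\le2N}|a_n|^2n^{-2\sigma}\ll N^{2\beta}$. The Cauchy--Schwarz inequality gives $\sigma_a(D)\le\sigma+\beta+1/2$. Finally, $\mu_D$ vanishes to the right of $\sigma_a(D)$.
\end{proof}

\subsection{Fr\'echet spaces}

We use the uniform boundedness principle in the following form.

\begin{lemma}\label{UBP}
Let $E$ be a Fr\'echet space defined by an increasing sequence of norms $\|\cdot\|_k$. Let $q\colon E\to[0,\infty]$ be the supremum of the moduli of a family of continuous linear functionals. If $q$ is unbounded on the unit ball of $\|\cdot\|_k$ for each $k$, then $\{q<\infty\}$ is meagre in $E$.
\end{lemma}

\begin{proof}
The sets $\{q\le j\}$, $j\in\N$, are closed and absolutely convex. If one of them had an interior point, it would be a zero neighbourhood, and so would contain a ball of some $\|\cdot\|_k$ centred at $0$.
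\end{proof}

\section{Polynomial protagonists}

We look for Dirichlet polynomials of length about $M^\theta$ which are negligible up to height $M^\tau$, grow at a controlled rate from there on, and almost reach their trivial bound at height about $M$.

Let $\theta>0$, $0<\tau\le1$ and $\alpha\ge0$. We call the triple $(\theta,\tau,\alpha)$ \emph{admissible} if for every $0<\varepsilon<\tau$ there are $A>1$ and $\delta>0$ with the following property. For all large $M$ there are $T\in[M,2M]$ and a Dirichlet polynomial $P(s)=\sum c_nn^{-s}$ such that
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\sum|c_n|\le1$, and $c_n=0$ unless $M^\theta\le n\le AM^\theta$;
\item\label{P2} $|P(iT)|\ge M^{-\varepsilon}$;
\item\label{P3} $|P(it)|\le M^\varepsilon\big(\max\{|t|,M^\tau\}/M\big)^\alpha$ for all $t\in\R$;
\item\label{P4} $|P(s)|\le A^{|\sigma|}M^{-\theta\sigma}\exp(-M^\delta)$ whenever $|s|\le M^{\tau-\varepsilon}$.
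\end{enumerate}
Note that \ref{P1} alone implies
\begin{equation}\label{trivial}
|P(s)|\le A^{|\sigma|}M^{-\theta\sigma}\qquad(s\in\mathbb C).
\end{equation}

\begin{theorem}\label{triples}
The following triples are admissible:
\begin{enumerate}[(i)]
\item $(\theta,1,0)$, for $\theta\ge1$;
\item $\big(\theta,\theta,\frac1{2m}\big)$, for $0<\theta<1$ and $m=\lceil1/\theta\rceil$;
\item $\big(\theta,\frac1m,\frac\theta2\big)$, for $0<\theta<1$ and $m=\lceil1/\theta\rceil$;
\item $(\theta,\theta,\alpha)$, for $0<\theta<1$, if $(\kappa,\ell)$ is an exponent pair and $\alpha=\frac{\theta(1-\ell)}{1-\theta}-\kappa\ge0$.
\end{enumerate}
\end{theorem}

All four cases come from one construction, which we analyse in three lemmas. Fix $\theta>0$ and $0<\eta<\frac13\min\{\theta,1\}$. In this section $M$ is large, and implied constants may depend on all fixed parameters, but not on $M$, $T$ or $s$. Put
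\[
N=\lceil M^\theta\rceil,\qquad L=\lfloor M^{\eta/2}\rfloor,\qquad d=\lceil L^2N/M\rceil,\qquad h_j=\frac{(-1)^j}{4^L}\binom{2L}{L+j}\quad(|j|\le L).
\]
For $T\in[M,2M]$ define
\[
Q_{\theta,T}(s)=\frac1N\sum_{N<n\le2N}n^{iT}n^{-s},\qquad
P_{\theta,T}(s)=\frac1N\sum_{N<n\le2N}n^{iT}\sum_{j=-L}^Lh_j\,(n+dj^2)^{-s}.
\]
Clearly $Q_{\theta,T}(iT)=1$, and $Q_{\theta,T}$ satisfies \ref{P1} with $A=6$.

\subsection{Differences}

We have $\sum|h_j|=1$, and $h_0\ge1/(2L+1)$ because $h_0$ is the largest of the $|h_j|$. A difference of order $2L$ annihilates polynomials of degree less than $2L$, so
\begin{equation}\label{kill}
\sum_{j=-L}^Lh_j\,p(j^2)=0\qquad\text{for every polynomial $p$ of degree less than $L$.}
\end{equation}
Square nodes are a known device for producing high order vanishing with small coefficients (compare \cite{BEK}).

\begin{lemma}\label{diff}
For large $M$, each $P_{\theta,T}$ satisfies \ref{P1} with $A=6$, and
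\[
|P_{\theta,T}(s)|\le6^{|\sigma|}M^{-\theta\sigma}\exp(-M^{\eta/4})\qquad\text{for }|s|\le M^{\min\{\theta,1\}-3\eta}.
\]
\end{lemma}

\begin{proof}
Let $R=2dL^2$, so that $R\le2L^2+2L^4N/M$. For $s$ as in the statement and $M$ large we have $1+|s|\le\min\{N,M\}/(8L^4)$, and therefore
\begin{equation}\label{radius}
R(1+|s|)\le N/2.
\end{equation}
In particular all the integers $n+dj^2$ lie in $(N,3N]\subset[M^\theta,6M^\theta]$, which gives \ref{P1}.

Let $N<n\le2N$. By \eqref{radius} and the bound $|\log(1+w)|\le2|w|$ for $|w|\le1/2$, the holomorphic function $z\mapsto(1+z/n)^{-s}$ has modulus at most $e$ on $|z|\le R$. By Cauchy's estimates, on $|z|\le R/2$ it differs from its Taylor polynomial of degree $L-1$ by at most $2e\,2^{-L}$. Now \eqref{kill} yields
\[
\Big|\sum_jh_j(n+dj^2)^{-s}\Big|\le2e\,2^{-L}n^{-\sigma}.
\]
It remains to average over $n$ and to note that $2e\,2^{-L}\le\exp(-M^{\eta/4})$ for large $M$.
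\end{proof}

\subsection{Peaks}

Taking differences does not destroy the peak at height $T$, at least for a fair proportion of heights.

\begin{lemma}\label{peak}
For large $M$, the set of $T\in[M,2M]$ with $|P_{\theta,T}(iT)|\ge1/(6L)$ has measure at least $M/(6L)$.
\end{lemma}

\begin{proof}
We have
\[
P_{\theta,T}(iT)=h_0+\frac1N\sum_{N<n\le2N}\ \sum_{j\ne0}h_je^{-iT\xi_{n,j}},\qquad\xi_{n,j}=\log(1+dj^2/n).
\]
Since $d\le N$ by \eqref{radius}, for $j\neq0$ we get $\xi_{n,j}\ge d/(4N)\ge L^2/(4M)$. So the mean of $e^{-iT\xi_{n,j}}$ over $[M,2M]$ has modulus at most $8/L^2$, and for large $M$
\[
\frac1M\int_M^{2M}|P_{\theta,T}(iT)|\,dT\ge\frac1{2L+1}-\frac8{L^2}\ge\frac1{3L}.
\]
The claim follows, as the integrand is at most $1$.
\end{proof}

\subsection{Moments}

The following estimate is the central one. It controls all $t$ at once, for most heights $T$.

\begin{lemma}\label{moment}
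Let $m\in\N$ satisfy $m\theta\ge1$, and let $S_T$ stand for either $P_{\theta,T}$ or $Q_{\theta,T}$. For all $T\in[M,2M]$ outside a set of measure $O(M^{1-\eta})$,
\[
|S_T(it)|\ll\big(M^{3\eta}\br t/M\big)^{1/(2m)}\qquad\text{for every }t\in\R.
\]
\end{lemma}

\begin{proof}
In both cases $S_T(it)=N^{-1}\sum_{N<n\le2N}b_n(t)n^{iT}$, where $|b_n(t)|\le1$ and $b_n(t)$ does not depend on $T$. Hence
\[
S_T(it)^m=N^{-m}\sum_{\nu\le(2N)^m}B_\nu(t)\nu^{iT}\qquad\text{with }|B_\nu(t)|\le r(\nu),
\]
where $r(\nu)$ counts the representations $\nu=n_1\cdots n_m$ with $N<n_i\le2N$. We have $\sum r(\nu)=N^m$ and $\max r(\nu)\ll M^\eta$. Since $M\le N^m$, \eqref{MV} gives, uniformly in $t$,
\[
\int_M^{2M}|S_T(it)|^{2m}\,dT\ll(M+N^m)\,N^{-2m}\,N^mM^\eta\ll M^\eta.
\]
Put $V(T)=\int_\R|S_T(it)|^{2m}\br t^{-1-\eta}\,dt$. By Fubini's theorem $\int_M^{2M}V(T)\,dT\ll M^\eta$. Thus $V(T)\le M^{2\eta-1}$ outside a set of measure $O(M^{1-\eta})$.

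Fix such a $T$. We apply Lemma~\ref{conv} to $M^{\theta s}S_T(s)$, with $\sigma=\sigma'=0$ and $B=2$, and then H\"older's inequality. As $\br u^{-2}\le\br t^{1+\eta}\br{t-u}^{-1-\eta}$, we obtain
\[
|S_T(it)|^{2m}\ll\int_\R|S_T(i(t-u))|^{2m}\br u^{-2}\,du\le\br t^{1+\eta}V(T)\le\br t^{1+\eta}M^{2\eta-1}.
\]
This proves the claim for $|t|\le M$. For $|t|>M$ it follows from $|S_T(it)|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{triples}]
Let $\varepsilon$ be given. In each case we take $\eta<\varepsilon/6$, small enough for all polynomials involved to be defined, and $\delta=\eta/4$. Since $M/(6L)\ge M^{1-\eta/2}/6$, for large $M$ we may choose $T$ in the set of Lemma~\ref{peak} and outside any fixed number of exceptional sets of Lemma~\ref{moment}.

In cases (i), (ii) and (iv) we take $P=P_{\theta,T}$. Lemmas~\ref{diff} and~\ref{peak} give \ref{P1}, \ref{P2} and \ref{P4}. Property \ref{P3} is trivial in case (i). In case (ii) it follows from Lemma~\ref{moment}, because $\br t\le2\max\{|t|,M^\tau\}$.

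In case (iv) we also require $\alpha\eta\le\varepsilon$. For $|t|>M^{1-\eta}$ we have $|P(it)|\le1\le M^{\varepsilon}(|t|/M)^\alpha$. For $|t|\le M^{1-\eta}$ and $|j|\le L$ consider
\[
g(x)=\frac1{2\pi}\big(T\log x-t\log(x+dj^2)\big),\qquad y=\frac T{2\pi}.
\]
Each derivative of $g$ differs from that of $y\log x$ by a relative error at most $|t|/T\le M^{-\eta}$. Also $y\ge N$ for large $M$, since $\theta<1$. So \eqref{EP} applies, and summing over $j$ gives
\[
|P(it)|\ll(M/N)^\kappa N^{\ell-1}\ll M^{\kappa(1-\theta)-\theta(1-\ell)}=(M^\theta/M)^\alpha.
\]
This proves \ref{P3}.

In case (iii) we multiply several polynomials with a common peak. Before choosing $\eta$, fix an integer $m'>1/\varepsilon$ and write
\[
\theta=\frac1m+\frac r{m'}+\rho\qquad\text{with an integer }r\ge0\text{ and }0\le\rho<\frac1{m'}.
\]
Define
\[
P(s)=P_{1/m,T}(s)\;Q_{1/m',T}(s)^r\;\lceil M^\rho\rceil^{-s}.
\]
Then \ref{P1} holds with $A=6^{r+2}$. Property \ref{P2} holds because $|P(iT)|=|P_{1/m,T}(iT)|$. For \ref{P4} we use Lemma~\ref{diff} on the first factor and \eqref{trivial} on the others. Finally, Lemma~\ref{moment}, applied with $m$ to $P_{1/m,T}$ and with $m'$ to $Q_{1/m',T}$, shows that
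\[
|P(it)|\ll\big(M^{3\eta}\br t/M\big)^{(\theta-\rho)/2}\le M^{(3\eta+\rho)/2}\big(\br t/M\big)^{\theta/2}.
\]
Since $(3\eta+\rho)/2<\varepsilon$, we get \ref{P3}.
\end{proof}

\begin{remark}\label{pairs}
The exponent pair $(1/2,1/2)$ shows that
\begin{equation}\label{vdC}
\Big(\theta,\theta,\frac{2\theta-1}{2(1-\theta)}\Big)\quad\text{is admissible for }\frac12\le\theta<1.
\end{equation}
Suppose that $(\theta,\tau,\alpha')$ is admissible for values $\alpha'<\alpha$ arbitrarily close to $\alpha$. Then so is $(\theta,\tau,\alpha)$, because replacing $\alpha'$ by $\alpha$ in \ref{P3} costs at most a factor $M^{\alpha-\alpha'}$. Therefore the exponent pair conjecture implies that $\big(\theta,\theta,\frac\theta{2(1-\theta)}\big)$ is admissible for all $0<\theta<1$.
\end{remark}

\section{Fr\'echet spaces generated by profiles}

\subsection{The space}

Fix a profile $\mu$ on $(\Omega,\infty)$, and an increasing sequence of compact intervals $I_k\subset(\Omega,\infty)$ whose interiors cover $(\Omega,\infty)$. Consider the series $D=\sum a_nn^{-s}$ which converge absolutely at $\omega$ and whose sum extends to a holomorphic function $f$ on $[\re>\Omega]$. For these we put
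\begin{equation}\label{norms}
\|D\|_k=\sum_n|a_n|n^{-\omega}+\sup_{\sigma\in I_k,\,t\in\R}\frac{|f(\sigma+it)|}{\br t^{\mu(\sigma)}}+\sup_{s\in\mathbb C}\frac{|f(s)|}{\exp\big((1+|s|)^{1+1/k}\big)},
\end{equation}
where the last term is present only if $\Omega=-\infty$. Let $\X(\mu)$ be the space of those $D$ for which all $\|D\|_k$ are finite.

\begin{proposition}\label{space}
$\X(\mu)$ is a Fr\'echet space which contains all Dirichlet polynomials, and on which evaluation at each point of $[\re>\Omega]$ is continuous. Every $D\in\X(\mu)$ has polynomial growth on $[\re>\Omega]$ and satisfies $\mu_D\le\mu$. If $\Omega=-\infty$, it defines an entire function of order at most one.
\end{proposition}

\begin{proof}
Only completeness needs an argument. Along a Cauchy sequence the coefficients converge in $\ell_1$ with weight $n^{-\omega}$, say to $(a_n)$. The functions converge locally uniformly on $[\re>\Omega]$ to a holomorphic function $f$, and then $f(s)=\sum a_nn^{-s}$ on $[\re>\omega]$. Passing to pointwise limits in the Cauchy condition shows that this series lies in $\X(\mu)$ and is the limit for every norm.
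\end{proof}

We call $\mu$ \emph{realizable} if $\mu_D=\mu$ for all $D$ outside a meagre subset of $\X(\mu)$. By Baire's theorem such a $D$ then exists. It satisfies $\sigma_a(D)=\omega$, and for $\Omega=-\infty$ it is entire of order at most one.

\subsection{Generic growth}

\begin{theorem}\label{generic}
Let $\mu$ be a profile on $(\Omega,\infty)$. Assume that at each point of $(\Omega,\omega)$ it has a supporting line $x(\sigma)=\theta(b-\sigma)$ for which there is an admissible triple $(\theta,\tau,\alpha)$ with
\begin{equation}\label{fit}
\alpha+\frac{x(\sigma)-\alpha}\tau\le\mu(\sigma)\qquad\text{for all }\sigma>\Omega.
\end{equation}
Then $\mu$ is realizable.
\end{theorem}

\begin{proof}
For rational numbers $\sigma_0\in(\Omega,\omega)$ and $0<\beta<\mu(\sigma_0)$ consider
\[
q(D)=\sup_{t\in\R}|f(\sigma_0+it)|\br t^{-\beta}.
\]
It is enough to prove that each set $\{q<\infty\}$ is meagre. Indeed, outside their countable union we have $\mu_D\ge\mu$ at all rational points of $(\Omega,\omega)$, and so $\mu_D=\mu$ by continuity and Proposition~\ref{space}. By Lemma~\ref{UBP} it remains to find, for fixed $\sigma_0$, $\beta$ and $k$, Dirichlet polynomials $F=F_M$ with $\|F\|_k\ll1$ and $q(F)\to\infty$ as $M\to\infty$.

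Take the line $x$ and the triple that belong to $\sigma_0$. Let $H=1+\max_{I_k}\mu$, and choose $0<\varepsilon<\tau$ with $(H+1)\varepsilon<\mu(\sigma_0)-\beta$. With $P$, $T$, $A$ and $\delta$ as in \ref{P1}--\ref{P4}, put
\[
F(s)=M^{\theta b-H\varepsilon}P(s),\qquad G(s)=M^{\theta s}P(s).
\]
Then Lemma~\ref{conv} applies to $G$, and
\begin{equation}\label{FG}
|F(s)|=M^{x(\sigma)-H\varepsilon}|G(s)|.
\end{equation}
All implied constants below are independent of $M$ and $s$.

We begin with $q(F)$. By \ref{P2}, Lemma~\ref{conv}, \eqref{FG} and $x(\sigma_0)=\mu(\sigma_0)$,
\[
M^{-\varepsilon}\le|G(iT)|\ll\int_\R|G(\sigma_0+i(T-u))|\br u^{-\beta-2}\,du\ll M^{H\varepsilon-\mu(\sigma_0)+\beta}\,q(F).
\]
So $q(F)\to\infty$ by the choice of $\varepsilon$.

We now bound the three terms of $\|F\|_k$. The first is $O(M^{\theta(b-\omega)})=O(1)$, by \ref{P1} and \eqref{line}.

For the second, let $\sigma\in I_k$. If $|s|\le M^{\tau-\varepsilon}$, then $|F(s)|\ll1$ by \ref{P4}. If $|t|>M$, then \eqref{trivial} gives $|F(s)|\ll M^{x(\sigma)}\le\br t^{\mu(\sigma)}$. In the remaining range we have $M^{\tau-\varepsilon}/2\le|t|\le M$ for large $M$. There $W(t)=\max\{|t|,M^\tau\}$ satisfies
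\[
W(t)=M^v\ \text{ for some }v\in[\tau,1],\qquad W(t)\le2M^\varepsilon\br t.
\]
Since $W(t-u)\le W(t)\br u$ for all $u$, property \ref{P3} and Lemma~\ref{conv} with $B=\alpha+2$ give $|G(s)|\ll M^{\varepsilon-\alpha(1-v)}$. Moreover,
\[
x(\sigma)-\alpha(1-v)\le v\,\mu(\sigma).
\]
Indeed, both sides are affine in $v$, the case $v=\tau$ is \eqref{fit}, and the case $v=1$ is $x\le\mu$. By \eqref{FG} we conclude that
\[
|F(s)|\ll M^{(1-H)\varepsilon}\,W(t)^{\mu(\sigma)}\ll M^{(1+\mu(\sigma)-H)\varepsilon}\br t^{\mu(\sigma)}\le\br t^{\mu(\sigma)}.
\]

For the third term, \eqref{trivial} provides a constant $C$ with $|F(s)|\le M^{C(1+|s|)}$ on $\mathbb C$. By \ref{P4} this bound may be multiplied by $\exp(-M^\delta)$ when $|s|\le M^{\tau-\varepsilon}$. Let $\gamma=\min\{\delta/2,\tau-\varepsilon\}$. For $|s|\le M^\gamma$ and large $M$ we get
\[
|F(s)|\le\exp\big(C(1+M^\gamma)\log M-M^\delta\big)\le1.
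\]
For $|s|>M^\gamma$ we get
\[
|F(s)|\le\exp\big(C\gamma^{-1}(1+|s|)\log|s|\big)\ll\exp\big((1+|s|)^{1+1/k}\big).
\]
Hence $\|F\|_k\ll1$, as required.
\end{proof}

\begin{remark}\label{easy}
A supporting line with $\theta\ge1$ always meets the hypothesis, since for the triple $(\theta,1,0)$ condition \eqref{fit} just says that $x\le\mu$. This recovers the sufficiency of \eqref{BS}. For a triple with $\tau=\theta<1$, condition \eqref{fit} reads
\begin{equation}\label{fit2}
b-\frac{\alpha(1-\theta)}\theta-\sigma\le\mu(\sigma)\qquad\text{for all }\sigma>\Omega.
\end{equation}
\end{remark}

\section{Order functions}

The main results follow by inserting the triples of Theorem~\ref{triples} into Theorem~\ref{generic}.

\subsection{Slopes}

Bohr's condition constrains the slope at $\omega$ itself. It suffices to constrain it at a fixed distance from $\omega$.

\begin{theorem}\label{slopes}
Let $\mu$ be a profile on $(\Omega,\infty)$. Then $\mu$ is realizable in each of the following cases:
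\begin{enumerate}[(i)]
\item $\Omega\ge\omega-\frac12$;
\item $\Omega<\omega-\frac12$ and $\mu'(\omega-\frac12-0)\le-\frac32$;
\item $\Omega<\omega-\frac12$ and $\mu'(\omega-\frac13-0)\le-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $(w,a)=(1/2,3/2)$ in the first two cases and $(w,a)=(1/3,1)$ in the third. Then all slopes of $\mu$ on the (possibly empty) interval $(\Omega,\omega-w)$ are at most $-a$. By Remark~\ref{easy} we need only consider a supporting line \eqref{line} with $\theta<1$. We claim that there is an admissible triple $(\theta,\tau,\alpha)$ with
\begin{equation}\label{want}
\alpha\ge\theta w\qquad\text{and}\qquad\theta/\tau\le a.
\end{equation}
If $\theta>3/4$, the triple \eqref{vdC} has $\alpha\ge1$ and $\tau=\theta$, so it serves in all cases. If $\theta\le3/4$, then $m=\lceil1/\theta\rceil$ satisfies $m\theta\le3/2$: for $\theta\ge1/2$ we have $m=2$, and otherwise $m\theta<1+\theta$. So we may take $(\theta,1/m,\theta/2)$ in cases (i) and (ii), and $(\theta,\theta,1/(2m))$ in case (iii).

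It remains to deduce \eqref{fit} from \eqref{want}. The line $x$ takes the value $\alpha$ at $\sigma_1=b-\alpha/\theta\le\omega-w$. For $\sigma\ge\sigma_1$ we have $x(\sigma)\le\alpha$, so the left side of \eqref{fit} is at most $x(\sigma)\le\mu(\sigma)$. For $\Omega<\sigma<\sigma_1$,
\[
\mu(\sigma)\ge\mu(\sigma_1)+a(\sigma_1-\sigma)\ge\alpha+\frac\theta\tau(\sigma_1-\sigma)=\alpha+\frac{x(\sigma)-\alpha}\tau.
\]
Theorem~\ref{generic} completes the proof.
\end{proof}

This determines exactly how far to the left of its first zero an order function can be prescribed freely.

\begin{corollary}\label{strip}
For $\omega\in\R$ and $w>0$ the following are equivalent:
\begin{enumerate}[(i)]
\item $w\le1/2$.
\item Every profile on $(\omega-w,\infty)$ with smallest zero $\omega$ is the order function of an ordinary Dirichlet series.
\item Every Lipschitz profile on $(\omega-w,\infty)$ with smallest zero $\omega$ is the restriction of the order function of an ordinary Dirichlet series which is entire of order at most one and has polynomial growth on every right half plane.
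\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). Then (ii) follows from Theorem~\ref{slopes}(i). If $\mu$ has Lipschitz constant $\Lambda$, continue it affinely to the left of $\omega-w$ with slope $-\max\{\Lambda,3/2\}$. The result is a profile on $\R$ covered by Theorem~\ref{slopes}(ii), which proves (iii).

If $w>1/2$, choose $1/2<w'<w$ and $\theta>0$ with $\theta w'<w'-1/2$. The profile $\max\{0,\theta(\omega-\sigma)\}$ violates \eqref{KC} at $\sigma=\omega-w'$. By Proposition~\ref{nec}, both (ii) and (iii) fail.
\end{proof}

The Lipschitz assumption in (iii) cannot be dropped, since a convex function on $\R$ is locally Lipschitz.

\begin{example}
For every $\theta>0$ there is an entire Dirichlet series of order at most one with $\mu_D(\sigma)=\theta(1-\sigma)$ on $[1/2,1]$. There is also one with $\mu_D(\sigma)=(1-\sigma)^2$ on $[1/2,1]$. Its order function is strictly convex there and satisfies $\mu_D'(\omega-0)=0$.
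\end{example}

\subsection{Kahane's constant}

\begin{theorem}\label{sharp}
For every integer $m\ge2$, the profile $\mu_m$ on $\R$ given in \eqref{mum} is realizable. Consequently, for each $c<1/2$ there is an ordinary Dirichlet series $D$, entire of order at most one, such that
\[
\mu_D\big(\sigma+\mu_D(\sigma)+c\big)>0\qquad\text{for all }\sigma\le1/2.
\]
\end{theorem}

\begin{proof}
By Remark~\ref{easy}, only the supporting line $(1-\sigma)/m$ has to be checked. For the admissible triple $(1/m,1/m,1/(2m))$, the left side of \eqref{fit2} equals $\frac12+\frac1{2m}-\sigma\le\mu_m(\sigma)$. So Theorem~\ref{generic} applies. For $\sigma\le1/2$ we have $\sigma+\mu_m(\sigma)+c=\frac12+\frac1{2m}+c$, which is less than $\omega=1$ once $m$ is large.
\end{proof}

\begin{remark}
Already $\mu_2$ contradicts both conjectures of Furmaniak quoted in the introduction. His Conjecture~5.3 is also stated in the form that all slopes are at most $-1$ where $\mu\ge1$. This form fails as well. By \eqref{vdC} the triple $(4/5,4/5,3/2)$ is admissible, so \eqref{fit2} shows that
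\[
\mu(\sigma)=\max\big\{0,\ \tfrac45(1-\sigma),\ \tfrac58-\sigma\big\}
\]
is realizable on $\R$. Its slope is $-4/5$ wherever $0<\mu<3/2$. It is asserted in \cite{Furmaniak} that the integer slope conjecture would follow from the Lindel\"of hypothesis for Lerch zeta functions. We do not rely on that assertion, and we claim nothing about that hypothesis.
\end{remark}

\subsection{Characterization}

We close by comparing the necessary condition \eqref{KC} with sufficient conditions of the same shape.

\begin{theorem}\label{char}
Let $\mu$ be a profile on $(\Omega,\infty)$. If $\mu(\sigma)\ge\omega-\frac16-\sigma$ for all $\sigma>\Omega$, then $\mu$ is realizable. If the exponent pair conjecture holds, then the following are equivalent:
\begin{enumerate}[(i)]
\item $\mu$ is the order function of an ordinary Dirichlet series;
\item $\mu$ satisfies \eqref{KC};
\item $\mu$ is realizable.
\end{enumerate}
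\end{theorem}

\begin{proof}
Suppose that $\mu(\sigma)\ge\omega-c-\sigma$ for all $\sigma>\Omega$. Since $b\le\omega$ in \eqref{fit2}, Theorem~\ref{generic} shows that $\mu$ is realizable as soon as for each $0<\theta<1$ there is an admissible triple $(\theta,\theta,\alpha)$ with $\alpha(1-\theta)/\theta\ge c$.

Let $c=1/6$. For $\theta\ge3/5$ the triple \eqref{vdC} gives $\alpha(1-\theta)/\theta=1-1/(2\theta)\ge1/6$. For $\theta<3/5$, Theorem~\ref{triples}(ii) gives the value $(1/\theta-1)/(2m)$, where $m=\lceil1/\theta\rceil$. If $m=2$ this exceeds $1/6$, and if $m\ge3$ it exceeds $(m-2)/(2m)\ge1/6$. This proves the first assertion.

Under the exponent pair conjecture, Remark~\ref{pairs} allows $c=1/2$, so (ii) implies (iii). Baire's theorem shows that (iii) implies (i), and Proposition~\ref{nec} that (i) implies (ii).
\end{proof}

In particular, any restriction on profiles beyond \eqref{KC} that held for all ordinary Dirichlet series would disprove the exponent pair conjecture. We do not know how to remove this hypothesis from Theorem~\ref{char}. A natural test case is $\max\{0,(1-\sigma)/2,1/2-\sigma\}$, the convexity bound for the zeta function.

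\end{document}
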